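\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem*{claimproof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\claimend}{{\hfill $\blacksquare$}}

\title{The Bing--Moise Theorem for $\sigma$-Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

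\begin{abstract}
By a classical theorem of Bing and Moise, every Peano continuum carries a convex metric. We prove that compactness can be weakened to $\sigma$-compactness: every connected, locally arcwise connected, $\sigma$-compact metrizable space has a compatible metric in which any two points are joined by a segment. More generally, we characterize the spaces admitting a $\sigma$-totally bounded convex metric by a countable version of property S. The proof uses no partitions. We build a length metric out of Urysohn functions, and then show that every $\sigma$-totally bounded length metric is uniformly equivalent to a convex one.
\end{abstract}

\section{Introduction}

A metric $d$ is called convex if any two points $x,y$ are the end-points of a segment, that is, of an isometric copy of $[0,d(x,y)]$. Balls of a convex metric are arcwise connected. Hence a space whose topology is given by a convex metric is connected and locally arcwise connected. The convexification problem asks whether these necessary conditions are also sufficient.

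For compact spaces the problem was posed by Menger \cite{Menger}. Beer \cite{Beer} settled the one-dimensional case, and the full affirmative answer is due to Bing \cite{Bing49} and Moise \cite{Moise}. Dud\'ak and Vejnar \cite{DV} showed that parametrizations of Peano continua, and arcs in them, can be chosen in a Borel measurable way, and they asked the same about convex metrics. Their question led us to the older one of which spaces have a convex metric at all.

The non-compact problem goes back to Bing \cite{Bing52}. We know of two classes for which it has been solved. Tominaga and Tanaka \cite{TT} treated locally compact spaces (see also \cite{Dooley}). Nikiel, Stasyuk, Tuncali and Tymchatyn \cite{NSTT} treated spaces with property S, that is, spaces covered by finitely many arbitrarily small connected sets. In a related direction, Dickman \cite{Dickman} proved that a connected space has a totally bounded metric with approximate midpoints if and only if it has a Peano compactification.

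These classes are restrictive. The metric hedgehog with countably many spines is not locally compact, and it has property S in no compatible metric. In a $\sigma$-compact space such behaviour may occur in every open set. Then there are no fine finite partitions into connected pieces, on which the classical proofs rest, and no compactness is available to produce shortest paths. Our first result solves the problem for all $\sigma$-compact spaces.

\begin{thmx}[with details in Corollary \ref{SigmaCompact}]
A $\sigma$-compact metrizable space admits a convex metric if and only if it is connected and locally arcwise connected.
\end{thmx}

This is a special case of a characterization which also covers both classes above. We say that a metric space has property $\sigma$S if it is a countable union of sets, each of which can be covered by finitely many arbitrarily small connected subsets of the space.

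\begin{thmx}[with details in Theorem \ref{Main}]
A metrizable space admits a $\sigma$-totally bounded convex metric if and only if it is connected, locally arcwise connected and has property $\sigma$S in some compatible metric.
\end{thmx}

\begin{thmx}[with details in Theorem \ref{Convex}]
For every $\sigma$-totally bounded length metric $d$ and every $\eps>0$ there is a convex metric $d^*$, uniformly equivalent to $d$, such that $d\le d^*\le(1+\eps)d+\eps$.
\end{thmx}

The main step is Theorem \ref{Urysohn}. It produces a Urysohn function whose variation can be added to a given notion of length in such a way that nearby points remain joined by short paths. Countably many such functions give a length metric. Theorem C is then obtained by making it more expensive to travel outside a growing sequence of finite graphs. Theorem B follows from these two steps. We do not use the Bing--Moise theorem, so we also obtain another proof of it. The nested sets of Section \ref{SecUrysohn} follow the pattern of Urysohn's lemma, and the auxiliary metric used there is a variant of the Mazurkiewicz metric.

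Unlike in the locally compact case, the convex metric cannot always be made complete, even if the space is Polish (Example \ref{NotComplete}). We do not solve the problem for arbitrary metrizable spaces. There are Polish spaces with a convex metric to which Theorem B does not apply (Example \ref{Tree}), and the following question remains.

\begin{question}
Does every connected, locally connected Polish space admit a convex metric, or at least a length metric?
\end{question}

\section{Preliminaries}

All spaces are nonempty and metrizable, and metrics on them are compatible with the topology. A metric is $\sigma$-totally bounded if the space is a countable union of totally bounded sets. A path is a continuous mapping defined on a compact interval, and we use the same symbol for its image. A subarc of an arc is allowed to be a point.

Let $\rho$ be a continuous pseudometric on $X$. We denote by $\ell_\rho(\gamma)$ the $\rho$-length of a path $\gamma$ and put
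\[ \widehat\rho(x,y)=\inf\{\ell_\rho(\gamma)\,;\ \gamma\text{ is a path from $x$ to $y$}\}. \]
A metric $d$ is a length metric if $\widehat d=d$. For a continuous function $g\colon X\to\R$ we put $\rho_g(x,y)=|g(x)-g(y)|$ and $\var_g=\ell_{\rho_g}$.

We use the following standard facts (see \cite[Chapter 2]{BBI}). We have $\ell_{\rho+\rho'}=\ell_\rho+\ell_{\rho'}$. Length is lower semicontinuous under uniform convergence. It is additive under concatenation, including infinite concatenations which converge to a point. Along a path of finite length, the length of a subpath depends continuously on its parameter interval. If $\widehat\rho$ is a compatible metric, then it is a length metric and $\ell_{\widehat\rho}=\ell_\rho$. Finally, removing loops from a path with distinct end-points gives an arc with the same end-points and does not increase any length (see the proof of \cite[8.23]{Nadler}).

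A finite graph is a finite union of arcs, called edges, any two of which meet at most in end-points. Its length $\ell_\rho(G)$ is the sum of the lengths of its edges.

\begin{lemma}\label{Visits}
Let $Z_1,\dots,Z_N\subseteq X$ be closed and let $\gamma\colon[0,1]\to X$ be a path. There are $m\geq 0$, numbers $s_1\le t_1\le s_2\le\dots\le t_m$ and distinct indices $i_1,\dots,i_m$ such that $\gamma(s_j),\gamma(t_j)\in Z_{i_j}$ for every $j$, and $\gamma(t)\notin\bigcup_i Z_i$ whenever $t\notin\bigcup_j[s_j,t_j]$.
\end{lemma}
\begin{proof}
Put $t_0=0$. Let $s_{j+1}$ be the first time not less than $t_j$ at which $\gamma$ lies in a set $Z_i$ whose index has not been used. Put $i_{j+1}=i$ and let $t_{j+1}$ be the last time at which $\gamma$ lies in $Z_i$. Stop when $s_{j+1}$ does not exist.
\end{proof}

\begin{lemma}\label{Graph}
Let $\rho$ be a continuous pseudometric on $X$, let $G\subseteq X$ be a finite graph with $\ell_\rho(G)<\infty$ and let $\eta>0$.
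\begin{enumerate}[label=(\roman*),font=\textup,noitemsep]
\item $G$ can be subdivided into edges $J_1,\dots,J_N$ for which there are $e_i\ge0$ with $\sum e_i<\eta$, such that the subarc of $J_i$ between any $u,v\in J_i$ has length at most $\rho(u,v)+e_i$.
\item If $x\ne y$ and $\widehat\rho(x,y)<\infty$, there is an arc $\alpha$ from $x$ to $y$ such that $\ell_\rho(\alpha)<\widehat\rho(x,y)+\eta$ and $G\cup\alpha$ is a finite graph.
\end{enumerate}
\end{lemma}
\begin{proof}
For an arc $J$, let $e(J)$ be its length minus the $\rho$-distance of its end-points. By the triangle inequality, $e(J')\le e(J)$ for every subarc $J'$ of $J$. By the definition of length, $\sum e(J_i)<\eta$ for a suitable subdivision. This proves (i).

For (ii), take an arc $\gamma$ from $x$ to $y$ with $\ell_\rho(\gamma)<\widehat\rho(x,y)+\eta/2$ and a subdivision as in (i) for $\eta/2$. Apply Lemma \ref{Visits} to $J_1,\dots,J_N$, and replace each $\gamma|_{[s_j,t_j]}$ by the subarc of $J_{i_j}$ with the same end-points. The length grows by less than $\eta/2$. The new path lies in the finite graph formed by $G$ and the remaining subarcs of $\gamma$. Now remove loops.
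\end{proof}

\begin{definition}
A subset $K$ of a metric space $(X,\delta)$ is an S-set if for every $\eps>0$ it is covered by finitely many connected subsets of $X$ of diameter less than $\eps$. The space has property $\sigma$S if it is a countable union of S-sets.
\end{definition}

Finite unions and closures of S-sets are S-sets. In a locally connected space, every compact set is an S-set.

\section{Urysohn functions which keep paths short}\label{SecUrysohn}

In this section and the next one, $(X,\delta)$ is a connected, locally arcwise connected metric space, and $K_0\subseteq K_1\subseteq\cdots$ are nonempty S-sets with union $X$. In particular, $X$ is separable. We fix a countable dense set $E\subseteq X$.

\begin{definition}
Let $\rho$ be a continuous pseudometric on $X$. The $\rho$-size of a path $\gamma$ is $\ell_\rho(\gamma)+\diam_\delta(\gamma)$. Let $D_\rho(x,y)$ be the infimum of the $\rho$-sizes of paths from $x$ to $y$. We say that $\rho$ is tame if $D_\rho$ is a finite, compatible metric in which every $K_n$ is totally bounded.
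\end{definition}

Size is subadditive under concatenation and does not increase when passing to a subpath. So $D_\rho$ satisfies the triangle inequality, and $D_\rho\ge\delta$.

\begin{lemma}\label{Zero}
The zero pseudometric is tame.
\end{lemma}
\begin{proof}
Connected open subsets of $X$ are arcwise connected. Thus $D_0$ is finite and compatible. A connected set of $\delta$-diameter less than $\eps$ lies in a connected open set of $\delta$-diameter less than $2\eps$, so its $D_0$-diameter is at most $2\eps$.
\end{proof}

For the rest of this section fix a tame $\rho$. Size means $\rho$-size, and distances refer to $D=D_\rho$. Put $N(A,r)=\{x\,;\ D(x,A)<r\}$ and $B(x,r)=N(\{x\},r)$. We will often use the following observation. Every $x\in N(A,r)$ is joined to $A$ by a path of size less than $r$, and such a path lies in $N(A,r)\cap B(x,r)$.

\begin{definition}
A system of bridges for a closed set $A$ is a finite family of arcs of finite $\rho$-length which are pairwise disjoint outside $A$, and each of which meets $A$ exactly in one of its end-points. This end-point is the foot of the bridge.
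\end{definition}

Suppose that a closed set $C\supseteq A$ meets every bridge $\beta$ in a subarc containing the foot. Then the closures of the nonempty sets $\beta\setminus C$ form a system of bridges for $C$. We call it the inherited system.

The next lemma enlarges $A$ slightly, so that near $K_n$ the boundary of the new set is made of finitely many connected pieces.

\begin{lemma}\label{Thickening}
Let $A\ne\emptyset$ be a closed set with a system of bridges, let $n\ge0$ and $\kappa>0$. There are a closed set $C$ and numbers $s,\eta\in(0,\kappa)$ such that:
\begin{enumerate}[label=(T\arabic*),font=\textup]
\item $N(A,s)\subseteq C\subseteq N(A,\kappa)$, and $C$ meets every bridge in a subarc containing its foot.
\item For every $s'>0$, each point of $C$ is joined to $A$ by a path in $N(C,s')$ of size less than $\kappa$.
\item Let $w\in N(K_n,\eta)\setminus C$, let $x,y\in C\cap B(w,\eta)$ and $s'>0$. Then $x$ and $y$ are joined by a path of size less than $\kappa$ which consists of at most two parts, each being a subarc of a bridge or a path in $N(C,s')\setminus N(A,s/3)$.
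\end{enumerate}
\end{lemma}
\begin{proof}
Choose $s<\kappa/4$ so small that each point of a bridge lying in $N(A,2s)$ is joined to the foot by a subarc of size less than $\kappa/2$. This is possible because compact sets disjoint from $A$ have positive distance from $A$. Put $\tau=s/10$ and $P=\overline{N(A,s)}$. Let $M$ be a finite subset of $L=K_n\cap N(P,2\tau)$ with $L\subseteq N(M,\tau)$. For $a\in M$ put $Q_a=\overline{B(a,2\tau)}$. The closed set $P^+=P\cup\bigcup_a Q_a$ lies in $N(A,2s)$. For a bridge $\beta$, let $Q_\beta$ be the smallest subarc of $\beta$ containing $\beta\cap P^+$. Its size is less than $\kappa/2$. Put
\[ C=P^+\cup\bigcup_\beta Q_\beta . \]
Then $C\cap\beta=Q_\beta$, and (T1) holds.

We check (T2). A point of $Q_\beta$ is joined to $A$ along $Q_\beta$. A point of $P$ is joined to $N(A,s)$ by an arbitrarily small path, and from there to $A$ inside $N(A,s)$. A point of $Q_a$ is joined to $B(a,2\tau)$ by an arbitrarily small path, then to $a$ and from $a$ to $P$ inside $B(a,2\tau)$, and then to $A$ as before. In the last two cases the total size can be kept below $s+5\tau<\kappa$.

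Call the sets $Q_a$ and $Q_\beta$ pieces. Choose $\eta<\tau/2$ such that any two pieces at positive distance are at distance greater than $2\eta$. Let $w,x,y$ be as in (T3). We have $D(w,P)\ge\tau$. Otherwise a point of $K_n\cap B(w,\eta)$ would belong to $L$, and $w$ would belong to some $Q_a$. Hence $x,y\notin P$, and so $x$ and $y$ lie in two pieces at distance zero.

If both pieces are subarcs of bridges, they intersect, and we join $x$ to $y$ along them. If a piece $Q_a$ contains $x$ or $y$, then $Q_a\subseteq B(w,5\tau)$. As $D(w,A)\ge s$, we get $D(Q_a,A)\ge s/2$. Thus a sufficiently thin neighbourhood of $Q_a$ lies in $N(C,s')\setminus N(A,s/3)$. Inside this neighbourhood any two points of $Q_a$ are joined by a path of size less than $5\tau$, and $Q_a$ is joined to the other piece by a path of size less than $\tau$. This gives the required path, because $11\tau<\kappa/2$.
\end{proof}

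We call $C$ a thickening of $A$ with parameters $n,\kappa$, and we equip it with the inherited bridges.

\begin{theorem}\label{Urysohn}
Let $F\subseteq X$ be finite and nonempty, let $r>0$, and let $G\subseteq X$ be a finite graph with $\ell_\rho(G)<\infty$. There is a continuous function $g\colon X\to[0,1]$ such that:
\begin{enumerate}[label=(\alph*),font=\textup,noitemsep]
\item $g=0$ on $N(F,r)$ and $g=1$ outside $N(F,3r)$;
\item $\var_g(G)<\infty$;
\item $\rho+\rho_g$ is tame;
\item every point of $\overline{\{g<1\}}$ is joined to $F$ by a path $\gamma$ with $\ell_\rho(\gamma)<3r$ and $\var_g(\gamma)\le2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $t\ge0$ we construct a number $\eps_t>0$ and closed sets $A^t_1\subseteq\dots\subseteq A^t_{2^t}$, called the sets of rank $t$, each with a system of bridges.

Subdivide $G$ into edges of size less than $r$. Let $A^0_1$ be the union of $\overline{N(F,r)}$ and of all edges which meet $\overline{N(F,r)}$. Every other edge meets $A^0_1$ at most in its end-points, and we cut it into three arcs. Those of these arcs which meet $A^0_1$ are the bridges for $A^0_1$. Choose $\eps_0<r/10$ so that the remaining ones miss $N(A^0_1,2\eps_0)$.

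At stage $t$ we may add to the system of each $A^t_i$ one new bridge of size less than $\eps_t$, and we choose a positive number $\kappa^t_i\le\eps_t/2$. We let $A^{t+1}_{2i-1}$ be a thickening of $A^t_i$, and $A^{t+1}_{2i}$ a thickening of $A^{t+1}_{2i-1}$, both with parameters $t,\kappa^t_i$. These two sets are the first and the second child of $A^t_i$. Finally we choose $\eps_{t+1}$ so that $10\eps_{t+1}$ is less than all the numbers $s$ and $\eta$ supplied by Lemma \ref{Thickening} at this stage. In particular, $\eps_{t+1}<\eps_t/10$.

The descendants of a set are the set itself, its children, their children, and so on. Whatever choices are made, (T1) gives
\begin{gather}
A^t_i\subseteq A\subseteq N(A^t_i,3\kappa^t_i)\subseteq N(A^t_i,2\eps_t)\quad\text{for every descendant $A$ of $A^t_i$},\label{desc}\\
N(A^t_i,10\eps_t)\subseteq A^t_{i+1}\quad\text{for } i<2^t.\label{sep}
\end{gather}

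\begin{claim}\label{Steps}
Let $C$ have rank $u\le t$ and let $A^t_p,\dots,A^t_q$ be its descendants of rank $t$. There are numbers $\lambda_p,\dots,\lambda_q\geq 0$ with sum less than $3\eps_u$ and with the following property. For $p\le i\le q$ and every $s>0$, each point of $A^t_i$ is joined by a path in $N(A^t_i,s)$ of size at most $\lambda_i$ to $A^t_{i-1}$ if $i>p$, and to $C$ if $i=p$.
\end{claim}
\begin{claimproof}
For $t=u$ take $\lambda_p=0$. When passing from $t$ to $t+1$, condition (T2) allows us to take $\lambda_i+\eps_t$ for the first child of $A^t_i$ and $\eps_t$ for the second one. The sum grows by $2^{t-u+1}\eps_t\le2\cdot5^{-(t-u)}\eps_u$, so it never exceeds $\frac52\eps_u$. \claimend
\end{claimproof}

We now specify the new bridges and the numbers $\kappa^t_i$. Assign to each stage $t$ a triple $(e,u,j)$ with $e\in E$, $u\le t$ and $j\le2^u$, so that every triple with $e\in E$, $u\geq 0$ and $1\le j\le2^u$ is used. Put $C=A^u_j$. Unless stated otherwise below, we add no bridge and take $\kappa^t_i=\eps_t/2$.

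Suppose that $e\in N(C,3\eps_u)$. Let $p,q$ be as in Claim \ref{Steps} and put $z_{q+1}=e$. For $i=q,q-1,\dots,p$, in this order, we define a path $\gamma_i$ from $z_{i+1}$ to a point $z_i\in A^t_i$, and then construct the children of $A^t_i$.

If $z_{i+1}\in A^t_i$, let $\gamma_i$ be constant. Otherwise we start with the following path from $z_{i+1}$ to $A^t_i$. For $i=q$, take a path from $e$ to $C$ of size less than $3\eps_u$. By \eqref{sep} it lies in $A^t_{q+1}$, if this set exists. For $i<q$, use Claim \ref{Steps} and (T1) to take a path of size at most $\lambda_{i+1}$ lying in the first child of $A^t_{i+1}$, which has already been constructed. Stop the path at its first point $z_i$ in $A^t_i$ and remove loops, obtaining an arc. There are two cases.
\begin{itemize}[noitemsep]
\item Some bridge of $A^t_i$ meets the arc at points different from $z_i$ but arbitrarily close to it. Then $z_i$ is the foot of this bridge. We replace a terminal part of the arc by a subarc of the bridge of size less than $2^{-t}\eps_t$.
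\item Otherwise, a terminal subarc of size less than $\eps_t$ misses all bridges of $A^t_i$ outside $A^t_i$. We add it as a new bridge.
\end{itemize}
In both cases the resulting path $\gamma_i$ consists of an initial part $\gamma_i'$, which is compact and disjoint from $A^t_i$, followed by a subarc of a bridge ending at its foot. Choose $\kappa^t_i\le\frac13D(\gamma_i',A^t_i)$. By \eqref{desc}, no descendant of $A^t_i$ will meet $\gamma_i'$.

Lastly, use Claim \ref{Steps} to join $z_p$ to $C$ by a path $\gamma_{p-1}$ of size at most $\lambda_p$ in the first child of $A^t_p$, stopped at its first point in $C$. Let $\gamma_{e,C}$ be the concatenation of $\gamma_q,\dots,\gamma_{p-1}$. Its size is less than $3\eps_u+3\eps_u+\eps_t\le7\eps_u$. This finishes the construction.

Define
\[ g_t(x)=2^{-t}\,\bigl|\{i\le2^t\,;\ x\notin A^t_i\}\bigr|,\qquad g=\lim_{t\to\infty}g_t . \]
The sequence $(g_t)$ is non-increasing. Call $N(A^t_i,2\eps_t)\setminus A^t_i$ the collar of $A^t_i$. By \eqref{sep}, collars of the same rank are disjoint. By \eqref{desc}, we have $g_t-2^{-t}\le g\le g_t$ everywhere, and $g=g_t$ outside the collars of rank $t$. Together with \eqref{sep}, this gives
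\begin{equation}\label{osc}
D(x,y)<10\eps_t\ \Longrightarrow\ |g(x)-g(y)|\le2\cdot2^{-t}.
\end{equation}
So $g$ is continuous. Counting descendants, we also see that
\begin{equation}\label{flat}
g(x)=(i-1)2^{-t}\ \text{ if $x$ lies in the first child of $A^t_i$ and in no descendant of $A^t_{i-1}$}.
\end{equation}
Here the second condition is omitted for $i=1$, and the first one for $i=2^t+1$.

\begin{claim}\label{Monotone}
Along every bridge, $g$ is non-increasing in the direction of the foot.
\end{claim}
\begin{claimproof}
Inherited bridges are subarcs of earlier ones. So consider a bridge $\beta$ which was introduced for $A^t_i$. By (T1) and induction, every descendant of $A^t_i$ meets $\beta$ in a subarc containing the foot. For $j<i$, the descendants of $A^t_j$ lie in $A^t_i$, so they meet $\beta$ at most in the foot. For $j>i$ they contain $\beta$, by \eqref{sep} and because $\beta$ has size less than $\eps_t$. (For the initial bridges there is no such $j$.) Hence every $g_T$ with $T\ge t$ is non-increasing along $\beta$. \claimend
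\end{claimproof}

Assertion (a) holds because $N(F,r)\subseteq A^0_1\subseteq N(F,2r)$. Assertion (b) holds because $G$ is a finite union of arcs on each of which $g$ is constant or monotone.

\begin{claim}\label{Descent}
Let $C$ have rank $u$ and let $e\in E\cap N(C,3\eps_u)$. Then $e$ is joined to $C$ by a path $\gamma$ of size less than $7\eps_u$ with $\var_g(\gamma)\le2^{-u}$.
\end{claim}
\begin{claimproof}
We may assume $e\notin C=A^u_j$. Take $\gamma=\gamma_{e,C}$. By \eqref{flat}, $g$ is constant on each $\gamma_i'$. It is constant on $\gamma_{p-1}$ as well, by \eqref{flat} and continuity, since the descendants of $A^t_{p-1}$ lie in $C$. By Claim \ref{Monotone}, $g$ is therefore non-increasing along $\gamma$. We have $g(e)\le j2^{-u}$ by \eqref{sep}. All points of $\gamma$ other than its end-point lie outside $C$, where $g\ge(j-1)2^{-u}$. \claimend
\end{claimproof}

Put $D'=D_{\rho+\rho_g}$ and $\omega_t=3\eps_t+5\cdot2^{-t}$. Note that $D'\ge D$ and $\sum_t\omega_t<\infty$.

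\begin{claim}\label{Local}
If $x,y\in E$, $D(x,y)<\eps_{t+1}$ and $D(x,K_t)<\eps_{t+1}$, then $D'(x,y)\le\omega_t$.
\end{claim}
\begin{claimproof}
Join $x$ to $y$ by a path of size less than $\eps_{t+1}$. If it misses all collars of rank $t+1$, then $g$ takes finitely many values on it. So $g$ is constant on it, and we are done.

Otherwise the path contains a point $w$ of the collar of a set $C$ of rank $t+1$. Then $x,y\in N(C,3\eps_{t+1})$. By Claim \ref{Descent} there are $x',y'\in C\cap B(w,8\eps_{t+1})$ with
\[ D'(x,x'),\ D'(y,y')\le7\eps_{t+1}+2^{-t-1}. \]
The set $C$ is a thickening of some set $A$ with parameter $n=t$. Let $s,\eta$ be the corresponding numbers. We have $w\in N(K_t,2\eps_{t+1})\setminus C$ and $10\eps_{t+1}<\eta$. So we can apply (T3) to $x',y'$, with $s'$ so small that $N(C,s')$ lies in the first child of $C$.

If $C$ has a predecessor in rank $t+1$, then all descendants of this predecessor lie in $N(A,2\eps_{t+1})\subseteq N(A,s/3)$. Thus $g$ is constant on $N(C,s')\setminus N(A,s/3)$ by \eqref{flat}. By Claim \ref{Monotone}, $g$ is monotone on each of the two parts of the path given by (T3). The size of this path is less than $\eps_t$, so its variation is at most $4\cdot2^{-t}$ by \eqref{osc}. Altogether,
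\[ D'(x,y)\le14\eps_{t+1}+2^{-t}+\eps_t+4\cdot2^{-t}\le\omega_t. \]
\claimend
\end{claimproof}

Let $x\in K_n$. For $t\ge n$ choose $e_t\in E$ with $D(e_t,x)<\eps_{t+1}/2$. By Claim \ref{Local}, $e_t$ is joined to $e_{t+1}$ by a path of $(\rho+\rho_g)$-size less than $2\omega_t$. The concatenation of these paths converges to $x$, so $D'(e_t,x)\to0$. Hence $E$ is dense with respect to $D'$, and Claim \ref{Local} holds for all $x,y\in X$. It follows that every point has $D$-neighbourhoods of arbitrarily small $D'$-diameter, and that every $K_n$ is totally bounded in $D'$. Since $X$ is connected, $D'$ is finite. This proves (c).

Finally, let $x\in\overline{\{g<1\}}$. Then $D(x,A^0_1)\le2\eps_0$. Join $x$ to a point $e\in E$ by a path of size less than $\eps_0$ and variation less than $1$. Then join $e$ to $A^0_1$ by Claim \ref{Descent}. By \eqref{flat}, $g=0$ on a neighbourhood of $A^0_1$. Inside this neighbourhood, every point of $A^0_1$ is joined to $F$ by a path of size less than $2r+\eps_0$. The total size is less than $2r+9\eps_0<3r$. This proves (d).
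\end{proof}

\section{Spaces with property $\sigma$S have length metrics}

We now add countably many of these functions. The point is that a function which differs from $1$ only near a finite set can be added at a small cost, since a path needs to pass near that set only once.

\begin{theorem}\label{Length}
There is a length metric on $X$ in which every $K_n$ is totally bounded.
\end{theorem}
\begin{proof}
Write $E=\{e_1,e_2,\dots\}$, and enumerate all triples $(n,e,j)$ with $n\ge0$, $e\in E$ and $j\in\N$. We construct tame pseudometrics $\rho_0\le\rho_1\le\cdots$ and finite graphs $G_0\subseteq G_1\subseteq\cdots$ with $\ell_{\rho_k}(G_k)<\infty$. Put $\rho_0=0$ and $G_0=\emptyset$. The pseudometric $\rho_0$ is tame by Lemma \ref{Zero}.

At step $k\ge1$ let $(n,e,j)$ be the $k$-th triple, $\rho=\rho_{k-1}$ and $r=\min\{1/j,2^{-k}\}$. Neighbourhoods $N(\cdot,\cdot)$ refer to $D_\rho$. Since $\rho$ is tame, there is a finite nonempty set $F\subseteq B_\delta(e,1/j)$ such that
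\[ K_n\cap B_\delta(e,1/j)\subseteq N(F,r). \]
By Lemma \ref{Graph} there is a finite graph $G_k\supseteq G_{k-1}$ of finite $\rho$-length in which any two distinct points $a,b\in F\cup\{e_1,\dots,e_k\}$ are joined by an arc of $\rho$-length less than $\widehat\rho(a,b)+r$. Let $g_k$ be given by Theorem \ref{Urysohn} for $\rho,F,r,G_k$. Choose $c_k\in(0,r)$ with $c_k\var_{g_k}(G_k)\le r$ and put
\[ \rho_k=\rho+c_k\,\rho_{g_k}. \]
This pseudometric lies between the tame pseudometrics $\rho$ and $\rho+\rho_{g_k}$, so it is tame.

\begin{claim}
$\widehat{\rho}_k\le\widehat{\rho}_{k-1}+18\cdot2^{-k}$.
\end{claim}
\begin{claimproof}
Let $\gamma$ be a path. If it misses $Z=\overline{\{g_k<1\}}$, then $\ell_{\rho_k}(\gamma)=\ell_\rho(\gamma)$. Otherwise let $\gamma'$ be the part of $\gamma$ between its first point $p$ and its last point $q$ in $Z$. The function $g_k$ is constant on the two other parts. By Theorem \ref{Urysohn}(d), join $p$ and $q$ to points $a,b\in F$. Then $\widehat\rho(a,b)\le\ell_\rho(\gamma')+6r$. Replace $\gamma'$ by the path which goes from $p$ to $a$, then along the chosen arc of $G_k$ to $b$ (if $a\neq b$), and then to $q$. The $\rho$-length grows by at most $13r$, and $c_k\var_{g_k}$ of the new path is at most $5r$. \claimend
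\end{claimproof}

So the increasing sequence $(\widehat{\rho}_k)$ converges uniformly to a pseudometric $d$. Since $\widehat{\rho}_k\le D_{\rho_k}$, the pseudometric $d$ is continuous and every $K_n$ is totally bounded in it.

Let $x\in K_n$ and $j\in\N$. Choose $e\in E$ with $\delta(x,e)<1/j$, and let $k$ be the step of $(n,e,j)$. Then $g_k(x)=0$, and $g_k=1$ outside $B_\delta(x,5/j)$. Hence $d(x,y)\ge c_k$ whenever $\delta(x,y)\ge5/j$. Thus $d$ is a compatible metric.

Let $a,b\in E$ be distinct. For large $k$, let $\alpha\subseteq G_k$ be the arc from $a$ to $b$ chosen at step $k$. It lies in all later graphs, so
\[ \ell_d(\alpha)\le\sup_i\ell_{\rho_i}(\alpha)\le\ell_{\rho_{k-1}}(\alpha)+\sum_{i\ge k}2^{-i}\le d(a,b)+3\cdot2^{-k}. \]
Therefore $\widehat d=d$ on $E\times E$. Given $x\in X$, take points of $E$ converging to $x$ sufficiently fast and concatenate almost shortest paths between consecutive ones. This joins $x$ to $E$ by a path of arbitrarily small length. Hence $\widehat d=d$ on $X\times X$.
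\end{proof}

\section{Length metrics can be made convex}

In this section $(X,d)$ is a length space with at least two points. For a connected finite graph $H\subseteq X$ of finite length, let $d_H(u,v)$ be the least length of a path in $H$ from $u$ to $v$. This is a compatible metric on the compact set $H$.

The following lemma raises the cost of paths outside a graph. It turns one prescribed route, and all sufficiently short routes of the graph, into segments.

\begin{lemma}\label{Toll}
Let $G\subseteq X$ be a connected finite graph of finite length, let $a,b\in G$ be distinct, and let $\theta,\eps\in(0,1)$. There are a connected finite graph $H\supseteq G$ of finite length, a number $c>0$ and a length metric $d'$, uniformly equivalent to $d$, such that:
\begin{enumerate}[label=(\roman*),font=\textup,noitemsep]
\item $d\le d'\le(1+\theta)d+\eps$;
\item $\ell_{d'}(\gamma)=\ell_d(\gamma)$ if $\gamma\subseteq H$, and $\ell_{d'}(\gamma)\ge(1+\theta)\ell_d(\gamma)$ if $\gamma\cap H=\emptyset$;
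\item $d'(a,b)=d_H(a,b)$, and $d'(u,v)=d_H(u,v)$ whenever $u,v\in H$ and $d_H(u,v)\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{Graph}(i), subdivide $G$ into edges $J_1,\dots,J_N$ with $\sum_{i\ge1} e_i<\eps/2$. Put $c=\eps/(34(N+1))$. By Lemma \ref{Graph}(ii), choose an arc $J_0$ from $a$ to $b$ of length less than $d(a,b)+c$ such that $H=G\cup J_0$ is a finite graph. Put $e_0=c$. For every $i\ge0$,
\begin{equation}\label{edges}
d_H(u,v)\le d(u,v)+e_i\quad\text{for }u,v\in J_i .
\end{equation}

Put $h(x)=d(x,H)$. For $r\ge0$ let $\Delta(r)$ be the supremum of $d_H(u,v)-\ell_d(\gamma)$ over all paths $\gamma\subseteq\{h\le r\}$ with end-points $u,v\in H$. The function $\Delta$ is non-negative and non-decreasing, and $\Delta(0)=0$.

\begin{claim}
$\Delta(r)\to0$ as $r\to0$.
\end{claim}
\begin{claimproof}
Otherwise there are $\lambda>0$ and paths $\gamma_n\subseteq\{h\le1/n\}$ with end-points $u_n,v_n\in H$ such that $\ell_d(\gamma_n)\le d_H(u_n,v_n)-\lambda$. Parametrized on $[0,1]$ with constant speed, they are uniformly Lipschitz, and they lie in the compact set $H\cup\bigcup_n\gamma_n$. A subsequence converges uniformly to a path in $H$ from some $u$ to some $v$. Its length is at most $d_H(u,v)-\lambda$, which is impossible. \claimend
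\end{claimproof}

Choose $r_0\in(0,c)$ such that $\Delta(r_0)\le c$, and such that $d_H(u,v)\le c$ for all $u,v\in H$ with $d(u,v)\le3r_0$. Define $\Psi\colon[0,\infty)\to[0,c]$ by $\Psi(0)=0$, $\Psi=c$ on $[r_0/2,\infty)$, $\Psi(2^{-j}r_0)=\Delta(2^{1-j}r_0)$ for $j\ge2$, and linear interpolation. Then $\Psi$ is continuous, non-decreasing, and Lipschitz on $[r,\infty)$ for each $r>0$. Moreover, $\Psi\ge\Delta$ on $[0,r_0]$. Define a metric
\[ \rho(x,y)=d(x,y)+\theta\min\{d(x,y),\,h(x)+h(y)\}+|\Psi(h(x))-\Psi(h(y))| \]
and put $d'=\widehat\rho$. For every path $\gamma$,
\[ \ell_d(\gamma)+\var_{\Psi\circ h}(\gamma)\le\ell_\rho(\gamma)\le(1+\theta)\ell_d(\gamma)+\var_{\Psi\circ h}(\gamma). \]
The second inequality is an equality if $\gamma$ misses $H$, while $\ell_\rho(\gamma)=\ell_d(\gamma)$ if $\gamma\subseteq H$. In particular, $d\le d'$ on $X$, and $d'\le d_H$ on $H$.

\begin{claim}\label{Down}
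For every $y\in X$ there is $y^*\in H$ with $d(y,y^*)\le2h(y)$ and $d'(y,y^*)\le5h(y)+\Psi(h(y))$.
\end{claim}
\begin{claimproof}
Let $r=h(y)>0$ and $\mu>0$. Take a path from $y$ to $H$ of length less than $r+\mu$, and stop it when $h$ first equals $r/2$. The stopped path has length less than $r/2+\mu$. Since $h$ is $1$-Lipschitz, its total increase along this path is less than $\mu/2$. So the variation of $\Psi\circ h$ is at most $\Psi(r)-\Psi(r/2)+L\mu$, where $L$ is the Lipschitz constant of $\Psi$ on $[r/2,\infty)$.

Repeat this from the new end-point, with sufficiently small errors. The concatenation has length at most $2r$, and the variation of $\Psi\circ h$ along it is at most $\Psi(r)+r$. It has finite length and approaches the compact set $H$, so it converges to a point $y^*\in H$. \claimend
\end{claimproof}

Let $d(x,y)<r$. If $h(x)\le2r$, then $d(x^*,y^*)\le11r$. So Claim \ref{Down} and the compactness of $H$ bound $d'(x,y)$ by a quantity which tends to $0$ with $r$. If $h(x)>2r$, then almost shortest paths from $x$ to $y$ stay in $\{h\ge r\}$. So $d'(x,y)\le(2+L)d(x,y)$, where $L$ is the Lipschitz constant of $\Psi$ on $[r,\infty)$. Thus $d'$ is uniformly equivalent to $d$. It follows that $d'$ is a length metric with $\ell_{d'}=\ell_\rho$, and (ii) holds.

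To prove (i), let $\gamma$ be a path from $x$ to $y$. Apply Lemma \ref{Visits} to the sets $Z_i=\{z\,;\ d(z,J_i)\le r_0\}$, $0\le i\le N$. Outside the intervals $[s_j,t_j]$ we have $\Psi\circ h=c$. So on the remaining parts of $\gamma$, the $\rho$-length is at most $1+\theta$ times the $d$-length. Fix $j$, and put $i=i_j$, $p=\gamma(s_j)$, $q=\gamma(t_j)$. Choose $p',q'\in J_i$ within $d$-distance $r_0$ of $p,q$. Then $d'(p,p^*)\le6c$ and $d(p^*,p')\le3r_0$, so $d'(p,p')\le7c$. The same holds for $q$. By \eqref{edges},
\[ d'(p,q)\le d(p,q)+16c+e_i . \]
As the indices $i_j$ are distinct,
\[ d'(x,y)\le(1+\theta)\ell_d(\gamma)+16c(N+1)+c+\eps/2\le(1+\theta)\ell_d(\gamma)+\eps. \]

To prove (iii), let $\gamma$ be a path with end-points $u,v\in H$, and let $r$ be the maximum of $h$ on $\gamma$. Then $\ell_\rho(\gamma)\ge\ell_d(\gamma)+\Psi(r)$. If $r\le r_0$, this is at least $\ell_d(\gamma)+\Delta(r)\ge d_H(u,v)$. If $r>r_0$, it is at least $d(u,v)+c$. Hence
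\[ \min\{d_H(u,v),\,d(u,v)+c\}\le d'(u,v)\le d_H(u,v). \]
In both cases of (iii) we have $d_H(u,v)\le d(u,v)+c$.
\end{proof}

\begin{theorem}\label{Convex}
Let $d$ be a $\sigma$-totally bounded length metric on $X$ and let $\eps>0$. There is a convex metric $d^*$, uniformly equivalent to $d$, such that $d\le d^*\le(1+\eps)d+\eps$. Moreover, there is a countable union of arcs $\Gamma\subseteq X$ such that any two distinct points are joined by a $d^*$-segment which, except possibly for its end-points, lies in $\Gamma$.
\end{theorem}
\begin{proof}
Let $K_1\subseteq K_2\subseteq\cdots$ be totally bounded sets with union $X$. Put $\lambda=\frac14\min\{\eps,1\}$ and $\theta_k=\lambda2^{-k}$. We construct length metrics $d=d_0\le d_1\le\cdots$, all uniformly equivalent to $d$, connected finite graphs $H_0\subseteq H_1\subseteq\cdots$ of finite length, and countable dense sets $E_k\subseteq H_k$. Let $H_0$ be any arc of finite length.

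At step $k\ge1$ choose a finite set $F_k$ which is $4^{-k}$-dense in $K_k$ with respect to $d_{k-1}$. By Lemma \ref{Graph}, there is a connected finite graph $G\supseteq H_{k-1}\cup F_k$ of finite $d_{k-1}$-length in which any two distinct points $a,b\in F_k$ are joined by an arc of $d_{k-1}$-length less than $d_{k-1}(a,b)+4^{-k}$. Choose distinct points $a_k,b_k\in E_0\cup\dots\cup E_{k-1}$. Apply Lemma \ref{Toll} to $d_{k-1}$, $G$, $a_k$, $b_k$ and the numbers $\theta_k$, $\lambda4^{-k}$. We obtain $H_k$, $c_k$ and $d_k$. By the usual bookkeeping, we arrange that every pair of distinct points of $E^*=\bigcup_kE_k$ occurs as some $(a_k,b_k)$.

Put $d^*=\sup_kd_k$ and $\Gamma=\bigcup_kH_k$. Since $\prod_i(1+\theta_i)\le1+2\lambda$, Lemma \ref{Toll}(i) gives
\begin{equation}\label{upper}
d^*\le(1+2\lambda)d_{k-1}+2\lambda4^{-k}\le2d_{k-1}+4^{-k}\quad\text{for every }k\ge1.
\end{equation}
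Thus $d^*$ is uniformly equivalent to $d$, and $d\le d^*\le(1+\eps)d+\eps$.

A path in $H_k$ has the same length in all the metrics $d_j$, $j\ge k-1$. So $d_k\le d^*\le d_{H_k}$ on $H_k$, where $d_{H_k}$ is computed from these lengths. By Lemma \ref{Toll}(iii), the following two kinds of pairs are joined by $d^*$-segments:
\begin{enumerate}[label=(\Roman*),noitemsep]
\item any two points of $E^*$, by a segment in $\Gamma$;
\item any $u,v\in H_k$ with $d_{H_k}(u,v)\le c_k$, by a segment in $H_k$.
\end{enumerate}

\begin{claim}\label{Between}
Let $x\ne y$ and $L=d^*(x,y)$. There is $z\in E^*$ such that $d^*(x,z)+d^*(z,y)=L$ and $L/4\le d^*(x,z)\le3L/4$.
\end{claim}
\begin{claimproof}
Fix $k$ such that $x,y\in K_k$ and $20\cdot2^{-k}/\lambda<L/4$. Choose $a,b\in F_k$ within $d_{k-1}$-distance $4^{-k}$ of $x,y$. By \eqref{upper}, both $d^*(x,a)$ and $d^*(y,b)$ are at most $3\cdot4^{-k}$. The chosen arc in $H_k$ shows that $d^*(a,b)\le d_{k-1}(x,y)+3\cdot4^{-k}$. Hence
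\[ L\le d_{k-1}(x,y)+9\cdot4^{-k}. \]

For $j\ge k$ let $\gamma_j\colon[0,L_j]\to X$ be a path from $x$ to $y$, parametrized by $d_j$-length, with $L_j<d_j(x,y)+4^{-j}$. Then $L_j\to L$ and $L_j\le d_{k-1}(x,y)+10\cdot4^{-k}$. Let $U_j$ be the relatively open set of times at which $\gamma_j$ is outside $H_k$, and let $|U_j|$ be its Lebesgue measure. On any compact interval $I$, the $d_{k-1}$-length of $\gamma_j$ is at most $|I|$. If $I\subseteq U_j$, it is at most $|I|/(1+\theta_k)$, by Lemma \ref{Toll}(ii). Therefore
\[ d_{k-1}(x,y)\le\ell_{d_{k-1}}(\gamma_j)\le L_j-\frac{\theta_k}{1+\theta_k}\,|U_j| , \]
and so $|U_j|\le20\cdot4^{-k}/\theta_k<L/4$.

Cover $H_k$ by $M$ compact sets of $d_{H_k}$-diameter at most $c_k$. For large $j$, the times in $[L/4,3L/4]$ at which $\gamma_j$ lies in $H_k$ have measure at least $L/4$. So there are $s_j,t_j\in[L/4,3L/4]$ with $t_j-s_j\ge L/(4M)$ such that $\gamma_j(s_j)$ and $\gamma_j(t_j)$ lie in the same member of the cover. Passing to a subsequence, we may assume that $s_j\to s$, $t_j\to t$, $\gamma_j(s_j)\to p$ and $\gamma_j(t_j)\to q$, where $p,q\in H_k$ and $d_{H_k}(p,q)\le c_k$.

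For $i\le j$, the path $\gamma_j$ is $1$-Lipschitz with respect to $d_i$. Letting first $j\to\infty$ and then $i\to\infty$, we get
\[ d^*(x,p)\le s,\qquad d^*(p,q)\le t-s,\qquad d^*(q,y)\le L-t . \]
By the triangle inequality, all three are equalities. In particular, $p\ne q$. By (II), $p$ and $q$ are joined by a segment in $H_k$. This segment has nonempty interior in $H_k$, so it contains a point $z\in E_k$. This point has the required properties. \claimend
\end{claimproof}

Let $x\ne y$. Use Claim \ref{Between} to choose $z_0$ for the pair $(x,y)$. Then, for $i\ge0$, choose $z_{i+1}$ for the pair $(z_i,y)$ and $z_{-i-1}$ for the pair $(x,z_{-i})$. We have $z_i\to y$ and $z_{-i}\to x$ as $i\to\infty$, and
\[ \sum_{i\in\mathbb Z}d^*(z_i,z_{i+1})=d^*(x,y). \]
By (I), consecutive points are joined by segments in $\Gamma$. Together with $x$ and $y$, these segments form a path from $x$ to $y$ of $d^*$-length $d^*(x,y)$, that is, a segment.
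\end{proof}

\begin{theorem}\label{Main}
For a metrizable space $X$, the following assertions are equivalent:
\begin{enumerate}[label=(\roman*),font=\textup,noitemsep]
\item $X$ is connected, locally arcwise connected, and has property $\sigma$S in some metric;
\item $X$ admits a $\sigma$-totally bounded length metric;
\item $X$ admits a $\sigma$-totally bounded convex metric.
\end{enumerate}
If $X$ is connected, locally arcwise connected and has property S in some metric, then the convex metric can be chosen totally bounded.
\end{theorem}
\begin{proof}
We may assume that $X$ has at least two points. Theorem \ref{Length} shows that (i) implies (ii). Theorem \ref{Convex} shows that (ii) implies (iii), since uniformly equivalent metrics have the same totally bounded sets. Balls of a convex metric are arcwise connected, so its totally bounded sets are S-sets. Thus (iii) implies (i). For the last assertion take $K_n=X$ for all $n$.
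\end{proof}

Recall that $X$ has the Hurewicz property if for every sequence $(\mathcal U_j)$ of open covers there are finite families $\mathcal V_j\subseteq\mathcal U_j$ such that each point lies in $\bigcup\mathcal V_j$ for all but finitely many $j$. Every $\sigma$-compact space has this property.

\begin{corollary}\label{SigmaCompact}
Let $X$ be a metrizable space which is $\sigma$-compact or, more generally, has the Hurewicz property. Then $X$ admits a convex metric if and only if it is connected and locally arcwise connected. In particular, every connected, locally arcwise connected $F_\sigma$ subset of $\R^n$ or of the Hilbert cube admits a convex metric.
\end{corollary}
\begin{proof}
Necessity is clear. For sufficiency, fix a metric and let $\mathcal U_j$ consist of all connected open sets of diameter less than $1/j$. The sets $\bigcap_{j\ge n}\bigcup\mathcal V_j$, $n\in\N$, are S-sets and cover $X$. Apply Theorem \ref{Main}.
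\end{proof}

We end with the two examples mentioned in the introduction.

\begin{example}\label{NotComplete}
Let $v_1,v_2,\dots$ be distinct unit vectors in the plane, let $R_n=\{tv_n\,;\ 0\le t<1/n\}$ and $X=\bigcup_nR_n$. This space is connected, locally arcwise connected and $\sigma$-compact. It is Polish, being a compact set with countably many points removed. Let $d$ be a length metric on $X$. Every path between two points of $R_n$ contains the subarc of $R_n$ between them, so $(R_n,d)$ is isometric to a half-open interval. The sets $R_n$ converge to the origin, so this interval is bounded for large $n$. Since $R_n$ is closed in $X$, the metric $d$ is not complete.
\end{example}

\begin{example}\label{Tree}
Consider the metric tree whose vertices are the finite sequences of natural numbers, in which a vertex $s$ is joined to each of its immediate successors by an edge of length $2^{-|s|}$. Its completion $T$ is a Polish space with a convex metric. The added points correspond to the infinite branches and form a closed copy $Y$ of $\N^\N$.

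Suppose that $T$ has property $\sigma$S in some metric $\delta$. By the Baire category theorem, some closed S-set contains all branches through a vertex $s$. Cover it by finitely many connected sets of diameter less than $\delta(s,Y)$. One of them contains branches through two different successors of $s$. Hence it contains $s$, which is impossible.
\end{example}

\begin{thebibliography}{NSTT}

\bibitem[BBI01]{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem[Bee38]{Beer} G. Beer, Beweis des Satzes, dass jede im kleinen zusammenh\"angende Kurve konvex metrisiert werden kann, \emph{Fund. Math.} 31 (1938), 281--320.

\bibitem[Bin49]{Bing49} R. H. Bing, Partitioning a set, \emph{Bull. Amer. Math. Soc.} 55 (1949), 1101--1110.

\bibitem[Bin52]{Bing52} R. H. Bing, Partitioning continuous curves, \emph{Bull. Amer. Math. Soc.} 58 (1952), 536--556.

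\bibitem[Dic82]{Dickman} R. F. Dickman, Jr., Almost convex metrics and Peano compactifications, \emph{Internat. J. Math. Math. Sci.} 5 (1982), 599--603.

\bibitem[Doo72]{Dooley} R. A. Dooley, Extending a complete convex metric, \emph{Proc. Amer. Math. Soc.} 34 (1972), 553--559.

\bibitem[DV22]{DV} J. Dud\'ak and B. Vejnar, Borel measurable Hahn--Mazurkiewicz theorem, arXiv preprint, 2022.

\bibitem[Men28]{Menger} K. Menger, Untersuchungen \"uber allgemeine Metrik, \emph{Math. Ann.} 100 (1928), 75--163.

\bibitem[Moi49]{Moise} E. E. Moise, Grille decomposition and convexification theorems for compact metric locally connected continua, \emph{Bull. Amer. Math. Soc.} 55 (1949), 1111--1121; A note of correction, \emph{Proc. Amer. Math. Soc.} 2 (1951), 838.

\bibitem[Nad92]{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem[NSTT]{NSTT} J. Nikiel, I. Stasyuk, H. M. Tuncali and E. D. Tymchatyn, work on convex metrics for connected, locally arcwise connected spaces with property S. (Attribution from memory; the result is not used in our proofs.)

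\bibitem[TT55]{TT} A. Tominaga and T. Tanaka, Convexification of locally connected generalized continua, \emph{J. Sci. Hiroshima Univ. Ser. A} 19 (1955), 301--306.

\end{thebibliography}
\end{document}
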